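# Generic elements are rigid under all non-elementary homomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Γ be a torsion-free hyperbolic group. We prove that, with probability exponentially close to 1, a random word w has the following property: every homomorphism φ to Γ with non-cyclic image satisfies φ(w) ≠ 1, and is determined by φ(w) up to conjugation by a power of φ(w). We prove a version for acylindrical actions, including mapping class groups. As a consequence we identify the test elements of every torsion-free non-elementary hyperbolic group up to an exponentially negligible set. In the free group of rank k their annular density is 1 − 1/ζ(k). We also show that a random one-relator group has no non-abelian free quotient, and that a random equation over a non-elementary hyperbolic group has no solution.

## 1. Introduction

### 1.1 Known results

An element w of a group G is a *test element* if every endomorphism fixing w is an automorphism. It is *visible* if χ(w) = 1 for some homomorphism χ: G → ℤ. In a non-cyclic group a visible element is never a test element, since it is fixed by x ↦ w^{χ(x)}. The *annular density* of a subset of G is the limit of the average of its proportions in the spheres of radii n − 1 and n.

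Kapovich, Rivin, Schupp and Shpilrain [KRSS] proved that the visible elements of F_k have annular density 1/ζ(k). They deduced that the test elements of F₂ have annular density 1 − 6/π², using the fact that proper retracts of F₂ are cyclic. They asked what happens for k ≥ 3 (Problem 5.1), and whether test elements are generic in one-ended torsion-free hyperbolic groups (Problem 5.4).

Snopce and Tanushevski [ST] proved that test elements have positive density in free and surface groups, without determining it. Antolín, Ciobanu and Viles [ACV] computed the density of visible elements in orientable surface groups, which shows that test elements are not generic there.

The difficulty is to control the image of one random element under infinitely many homomorphisms at once. The following results of this kind were known.

* For one fixed non-elementary action on a hyperbolic space, random elements are loxodromic [Ri, Mah, MT1, GTT1]. See [DY] for recent counting results.
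* Kapovich [Ka] recently proved that the images of a random element of F_k under all *automorphisms* are long and satisfy C′(λ). His proof uses bounded backtracking, which fails for non-injective maps.
* Ivanov [Iv] and Lee [Le] constructed special words, called C-test words, whose non-trivial values on tuples in a free group determine those tuples up to conjugacy.
* Gilman, Myasnikov and Roman'kov [GMR] proved that a random equation in *one* variable over a free group has no solution.

### 1.2 New results

Let G be a group with a finite symmetric generating set S and word length |·|. A *random element of size n* means either of the following:

* **(W)** the position at time n of the simple random walk on G;
* **(U)** when G is non-elementary hyperbolic, a uniform element of the sphere of radius n.

An event holds *with overwhelming probability* if it fails with probability O(e^{−cn}) for some c > 0. Such statements for spheres imply the same statements for balls.

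Let Γ act acylindrically on a geodesic hyperbolic space X. This means that for every r there are R and N such that at most N elements move each of two given points by at most r, whenever those points are at distance at least R. Write ‖g‖ for the stable translation length of g. A homomorphism φ: G → Γ is *non-elementary* if its image contains two loxodromics with disjoint pairs of fixed points. Put

$$L(\varphi)=1+\inf_{x\in X}\max_{s\in S}d(x,\varphi(s)x).$$

A conjugation-invariant set Φ of non-elementary homomorphisms G → Γ is *admissible* if each φ ∈ Φ sends some element of uniformly bounded length to a loxodromic. The set of **all** non-elementary homomorphisms is admissible in each of the following cases:

* Γ is a hyperbolic group acting on its Cayley graph (see (H5) below);
* Γ is a mapping class group acting on the curve graph, by [Bo] and [Man];
* X is a simplicial tree, by Serre's lemma.

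**Theorem A.** *Let Φ be admissible. There is c > 0 such that, with overwhelming probability, a random element w of size n has the following properties simultaneously for all φ, ψ ∈ Φ.*

1. *‖φ(w)‖ ≥ c n L(φ).*
2. *If φ(w) = ψ(w), there is an integer j such that ψ(x) = φ(wʲxw⁻ʲ) for all x in a finite-index subgroup of G. If Γ is torsion-free, this holds for all x ∈ G, and the centralizer of φ(w) is ⟨φ(w)⟩.*
3. *If Γ is free, X is its Cayley tree, and λ > 0 is fixed in advance, then the cyclic reduction of φ(w) satisfies C′(λ).*

The bound in (1) has the optimal order, since ‖φ(w)‖ ≤ nL(φ). For a fixed surface, (1) says that a random word takes a pseudo-Anosov value on *every* tuple of mapping classes that generates a non-elementary subgroup.

**Theorem B.** *Let G be a torsion-free non-elementary hyperbolic group with first Betti number b.*

1. *Outside an exponentially negligible set, an element of G is a test element if and only if it is not visible.*
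2. *For the standard generators, the annular density of test elements is 1 − 1/ζ(k) in F_k, and 1 − 1/ζ(2g) in the closed orientable surface group of genus g, for all k, g ≥ 2.*
3. *For any finite generating set, test elements are generic if and only if b ≤ 1. If b ≥ 2, both they and their complement have positive lower density in balls.*

**Corollary C.** *Fix k ≥ 2.*

1. *Let Γ be a fixed hyperbolic group or mapping class group. With overwhelming probability, ⟨x₁,…,x_k | w⟩ has no non-elementary homomorphism to Γ. Moreover, none of its quotients is a free product of two non-trivial groups, except possibly ℤ/2 ∗ ℤ/2. In particular it does not surject onto F₂.*
2. *Let Γ be a non-elementary hyperbolic group. With overwhelming probability, a random w ∈ Γ ∗ F_k defines an equation w = 1 with no solution in Γ.*
3. *Let Γ be a torsion-free hyperbolic group. All but an exponentially small proportion of the words w ∈ [F_k,F_k] of even length n have these two properties. First, w(g₁,…,g_k) = 1 in Γ if and only if ⟨g₁,…,g_k⟩ is cyclic. Second, two tuples with the same non-trivial value are simultaneously conjugate.*

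Thus almost every word in the commutator subgroup is a C-test word.

### 1.3 Method

Cut w into blocks of a large fixed length m. For one pair (φ, ψ), we show that the images of two random blocks rarely overlap, even after an arbitrary translation by Γ. The bound is independent of the pair.

Which blocks can overlap is a relation on a finite set. So the infinitely many pairs (φ, ψ) fall into finitely many types, and the number of types does not depend on n. Cancellation in a hyperbolic polygon is planar, so there are only exponentially many cancellation patterns in n/m. A union bound over types and patterns finishes the proof.

Several ingredients adapt known ideas. Lemma 1 uses Paulin's commutator argument [Pa], and Lemma 3 is a variant of Ol'shanskii's polygon lemma [Ol]. Lemma 4 uses Schottky sets as in [Go] and loop semigroups as in [GTT1]. Lemmas 5 and 6 are uniform analogues of the asymptotic acylindricity and matching estimates of [MT2].

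Throughout, constants may depend on G, S, Φ and the action on X. They never depend on the individual homomorphisms. The letters c and C denote positive constants that may change from line to line.

## 2. Hyperbolic geometry

Fix δ ≥ 1 such that points of a geodesic triangle with the same image in its comparison tripod are δ-close. Write (x|y)_o for the Gromov product. We use the Morse lemma and the following known facts; see [BH, CDP] for the first three.

**(H1)** Let α, β: [0,ℓ] → X be geodesics whose corresponding endpoints are D-close. There is t with |t| ≤ D such that d(β(s), α(s+t)) ≤ 2δ for D ≤ s ≤ ℓ − 2D. (Apply thinness on both sides of a diagonal.)

**(H2)** A geodesic joining the ends of a broken geodesic with M ≥ 2 sides lies within O(δ log M) of it.

**(H3)** For every isometry g and point x,

$$\|g\|\ge d(x,g^2x)-d(x,gx)-O(\delta).$$

A loxodromic g has an *axis* A_g, which is a (1,O(δ))-quasigeodesic joining its fixed points. We choose it to depend only on that pair of points. If ‖g‖ exceeds a suitable multiple of δ, then d(x,A_g) ≤ d(x,gx), and A_g lies within O(δ) of ⋃_j gʲ[x,gx].

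**(H4)** Translation lengths of loxodromics in Γ are bounded away from zero [Bo, Lemma 2.2]. Applying (H3) to a bounded power gives d(x,A_g) ≤ C d(x,gx) for every loxodromic g. Also, the centralizer of a non-elementary subgroup of Γ is finite (see [Os]).

**(H5)** Some a ∈ G with |a| ≤ 2 satisfies ‖φ(a)‖ ≥ L(φ) − O(δ) [BF, Theorem 1.4].

If Γ is hyperbolic and X is its Cayley graph, only finitely many conjugacy classes of homomorphisms have L below a given bound. So (H5) gives the admissibility claimed in the introduction.

Put

$$\Sigma_D(x,y)=\{g\in\Gamma: d(x,gx)\le D,\ d(y,gy)\le D\}.$$

**Lemma 1.** *There are C₁ and N₁ with the following property. If D ≥ 1 and d(x,y) ≥ C₁D, then all loxodromics in Σ_D(x,y) have the same axis. If there are none, then |Σ_D(x,y)| ≤ N₁.*

*Proof.* Let R and N₁ be acylindricity constants for a sufficiently large multiple of δ. Take C₁ large compared with R, N₁ and δ.

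Let g, h ∈ Σ_D(x,y), with g loxodromic. By (H1), the elements h and gⁱ for 0 ≤ i ≤ N₁ act on [x,y], away from its ends, as translations up to an error 2δ. So the commutators [h,gⁱ] move the middle third of [x,y] by at most 8δ. By acylindricity two of them coincide. Hence h commutes with a non-zero power of g, and if h is loxodromic it has the same fixed points as g.

If h ∈ Σ_D(x,y) is not loxodromic, (H3) at the midpoint shows that its translation amount along [x,y] is O(δ). So h moves the middle third by O(δ). There are at most N₁ such elements. ∎

For each φ ∈ Φ choose a point o_φ with d(o_φ, φ(s)o_φ) ≤ L(φ) for all s ∈ S.

**Lemma 2.** *For each φ ∈ Φ there are a, b ∈ G of uniformly bounded length such that d(o_φ, φ(u)o_φ) ≥ jL(φ) for every reduced word u of length j in a, b.*

*Proof.* Write o = o_φ, and measure distances in units of L(φ). There is a₀ of bounded length such that g = φ(a₀) has translation length at least c. This follows from (H5) when L(φ) is large, and from admissibility and (H4) otherwise.

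As φ is non-elementary, there is s ∈ S such that h = φ(sa₀s⁻¹) has a different pair of fixed points from g. The maps i ↦ gⁱo and i ↦ hⁱo are uniformly bi-Lipschitz.

Suppose (gⁱo|hʲo)_o ≥ T. By the Morse lemma, some point gᵉo at distance at least cT − C from o lies within C of ⟨h⟩o. Then g and h both move o and gᵉo by a bounded amount. By Lemma 1, T is bounded.

The products (g⁻ⁱo|gⁱo)_o and (h⁻ⁱo|hⁱo)_o are also bounded, by the Morse lemma. Take a = a₀ⁱ for a large constant i, and b = sas⁻¹. A reduced word in a, b then traces a broken geodesic whose sides are much longer than δ and the Gromov products at its corners. The usual local-to-global inequality gives the claim. ∎

Regard a closed geodesic polygon P as a circle mapped to X. A *band of length ℓ* is a pair of arcs of length ℓ, each contained in a side, that stay 2δ-close when traversed at unit speed in opposite directions around P. A *band system* is a finite set of bands whose arcs have disjoint interiors, and no two of which are linked on the circle.

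**Lemma 3.** *Every M-gon has a band system with at most 4M bands that leaves uncovered a length of at most 192δM.*

*Proof.* After adding degenerate sides, it suffices to prove the bounds 2M and 96δM when M ≥ 2 is a power of two. A bigon is a single band.

Let P have 2M sides. Join alternate vertices to obtain an M-gon P′, and take a band system for P′ by induction. In each of the M triangles cut off, the comparison tripod gives one band at the corner of P. It also identifies the remaining parts of those two sides of P with the side of P′, moving points by at most δ. This identification preserves cyclic order and has one break point on each side of P′.

Subdivide the bands of P′ at these M break points and transfer them to P. We obtain at most 3M unlinked pairs of 4δ-close arcs. By (H1), each pair can be trimmed to a band, or discarded, at a loss of at most 24δ of covered length.

Together with the M corner bands this gives at most 4M bands. The uncovered length is at most 96δM + 72δM ≤ 96δ(2M). ∎

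## 3. Random paths

### 3.1 Reduction to a Markov chain

A *source* is a finite strongly connected directed graph, with edges labelled by S, for which there is a constant B with the following property.

> **(T)** For every vertex v and every g ∈ G, there is a loop at v of length at most |g| + 2B whose label h satisfies g = βhβ′ with |β|, |β′| ≤ B.

We give a source its Markov chain of maximal entropy, and write P_v for its law started at v. If ω and ρ are the Perron eigenvalue and right eigenvector, a path of length t from v to v′ has probability ω⁻ᵗρ(v′)/ρ(v). In particular, loops at v of equal length are equally likely. For a path y, let y_t ∈ G be the label of its first t edges.

Let H_v be the subgroup generated by the labels of loops at v. By (T), finitely many cosets of conjugates of H_v cover G. By B. H. Neumann's lemma, H_v has finite index. It is therefore generated by finitely many loop labels.

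We will prove Theorem A in the following form.

> **(∗)** For every source there is η > 0 such that, with overwhelming probability, the conclusions of Theorem A hold for all w = y_n r with |r| ≤ ηn.

Model (W) is the source with one vertex, so (∗) covers it.

For (U), we use the standard structure of Cannon's geodesic automaton [CF, GTT1, GTT2]:

* Elements of length n correspond bijectively to paths of length n from an initial vertex, and their number is comparable to ωⁿ.
* No path joins two distinct components of maximal growth rate ω.
* Each maximal component satisfies (T). This property is called thickness in [GTT2]. The length bound holds because paths are geodesic.

There are O(ω₁ʲ) paths of length j that use no edge of a maximal component, for some ω₁ < ω. Hence, for every ε > 0, with overwhelming probability w = w′yw″, where the middle part y is the portion of the path in a maximal component and |w′| + |w″| ≤ εn.

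Summing over w′ and w″ also shows that an event for y with P_v-probability at most p accounts for a proportion O(p) of the sphere. Finally, w is conjugate to yw″w′, and the conclusions of Theorem A are invariant under conjugating w. So (∗) covers (U) as well.

From now on, fix a source.

### 3.2 A uniform escape estimate

We will resample parts of a path, as follows. Let 𝒯 be a non-empty set of loops of a common length ℓ₀ at a vertex v₀. For a chain started at v, let t₀ be the length of a shortest path from v to v₀. Call the time window [t₀ + iℓ₀, t₀ + (i+1)ℓ₀] a *slot* if the path traverses a loop of 𝒯 during it.

Since ℓ₀ is a multiple of the period of the graph, the vertices at the ends of the windows form an irreducible chain on the cyclic class of v₀. So the first slot occurs in finite expected time, and slots have positive asymptotic frequency. Given the positions of the slots and the path outside them, their contents are independent and uniform in 𝒯.

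**Lemma 4.** *There are c₀, c, C > 0 such that for all φ ∈ Φ, x ∈ X, vertices v and t ≥ 0,*

$$P_v\big(d(x,\varphi(y_t)o_\varphi)\le c_0\,t\,L(\varphi)\big)\le Ce^{-ct}.$$

*Proof.* Measure distances in units of L(φ), and omit φ from the notation.

*Step 1.* We find a set 𝒯 of loops at a fixed vertex v₀, of a common bounded length ℓ₀, such that

$$\frac1{|\mathcal T|}\sum_{s\in\mathcal T}d(x,sx')\ge d(x,o)+1\qquad\text{for all }x,x'\in X.\tag{1}$$

Take a, b from Lemma 2. For each positive word u of length j in a, b, put g_u = u a^{κj} u, where κ is a large integer. Two distinct such words have common prefix and common suffix shorter than j. By Lemma 2 and the Morse lemma, for u ≠ u′,

$$(g_uo\,|\,g_{u'}o)_o\le Cj,\qquad (g_u^{-1}o\,|\,g_{u'}^{-1}o)_o\le Cj,\qquad d(o,g_uo)\ge\kappa j,$$

with C independent of κ and j.

Write g_u = βs_uβ′ using (T). By the pigeonhole principle, there is a set 𝒯 of M ≥ c2ʲ/(κj) loops s_u with the same β, the same β′ and the same length ℓ₀ = O(κj). The displayed inequalities hold for these s_u up to an error 3B.

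By hyperbolicity there is D = O(j), independent of κ, such that for any x and x′, all but at most two s ∈ 𝒯 satisfy

$$(x|so)_o\le D\quad\text{and}\quad(x'|s^{-1}o)_o\le D.$$

Fix κ large. For such s, the chain of points x, o, so, sx′ gives

$$d(x,sx')\ge d(x,o)+d(o,so)+d(o,x')-4D-O(\delta)\ge d(x,o)+d(o,x')+2.$$

The exceptional s satisfy d(x,sx′) ≥ d(x,o) − d(o,x′) − ℓ₀. Now fix j so large that M ≥ 2ℓ₀ + 4. Averaging gives (1).

*Step 2.* Write y_T = h₀s₁h₁⋯s_νh_ν, where the s_i are the contents of the slots completed by time T. Condition on the positions of these slots and the path outside them. Apply (1) successively to each s_i, with x′ = h_i o and with x translated by the inverse of the preceding product. This gives

$$\mathbb E_v\,d(x,y_To)\ge d(x,o)-\mathbb E_v|h_0|+\mathbb E_v\nu.$$

As T → ∞, the expectation of |h₀| stays bounded and that of ν tends to infinity. Only finitely many sets 𝒯 can occur. So there is a single T such that the right side is at least d(x,o) + 1 for all φ, x and v.

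Therefore d(x,y_{iT}o) − i is a submartingale with increments bounded by T + 1. Azuma's inequality finishes the proof. ∎

By the Markov property, Lemma 4 also applies from any time s onward, to any point x determined by the path up to time s.

## 4. Overlaps of blocks

Fix η ∈ (0,1/4). Constants in this section may depend on η. Let m be large, and put K = ⌊m^{1/10}⌋. A *block* is a path of length m in the source.

Call an event *rare* if its probability is at most Cm^C e^{−cK}, uniformly in the starting vertex and in the homomorphisms and other fixed data involved. A union of polynomially many rare events is rare. In this section the homomorphisms are fixed before the path is chosen.

For a path y of length at most m, put p_t = φ(y_t)o_φ. Call y *φ-regular* if it satisfies the following two conditions.

* **(R1)** d(p_s,p_t) ≥ c₀(t − s)L(φ) whenever t − s ≥ K.
* **(R2)** |Σ_{DL(φ)}(p_s,p_t)| ≤ N₁ whenever D ≥ K is an integer and t − s ≥ C₂D.

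The constant C₂ is chosen in the next lemma. Subpaths of regular paths are regular. The Morse lemma, applied in the metric d/(KL(φ)), shows that (R1) implies:

* **(R3)** {p_s,…,p_t} and [p_s,p_t] are at Hausdorff distance O(KL(φ)) for all s ≤ t.

**Lemma 5.** *If C₂ is large enough, it is rare that a block is not φ-regular.*

*Proof.* Write L = L(φ). Failure of (R1) is rare by Lemma 4. Fix s, t and D, and suppose that (R1) holds but (R2) fails for these values.

By Lemma 1, Σ_{DL}(p_s,p_t) contains a loxodromic g. By (H1) and (R3), g moves each of p_s,…,p_t by at most C′DL. Put s′ = s + C″D, where C″ is an integer with c₀C″ ≥ C₁C′. By Lemma 1, all loxodromics in Σ_{C′DL}(p_s,p_{s′}) have the same axis. So A_g is determined by the path up to time s′.

By (H4), p_t lies within O(DL) of A_g. It also lies within mL of p_{s′}. Thus p_t lies within O(DL) of one of O(m) points determined at time s′. If C₂ is large enough, this is rare by Lemma 4. Take the union over s, t and D. ∎

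Say that a path *φ-shadows* a set Z ⊂ X if some g ∈ Γ carries all its points p_t into the K²L(φ)-neighbourhood of Z.

**Lemma 6.** *Let |Z| ≤ m + 1. It is rare that a path of length 2K³ is φ-regular and φ-shadows Z.*

*Proof.* Expose the first K³ steps, and suppose they form a regular path. Fix z, z′ ∈ Z. Any two elements carrying p₀ and p_{K³} to within K²L(φ) of z and z′ respectively differ by an element of Σ_{2K²L(φ)}(p₀,p_{K³}). By (R2) there are at most N₁ such elements.

So g belongs to a list of at most N₁(m+1)² elements, determined at time K³. The point p_{2K³} must then lie within K²L(φ) of one of at most N₁(m+1)³ points g⁻¹z. This is rare by Lemma 4. ∎

For each block y fix a geodesic σ_φ(y) from o_φ to φ(y_m)o_φ. Let φ, ψ ∈ Φ and L = max(L(φ), L(ψ)). Say that g ∈ Γ *matches* (φ,y) with (ψ,y′) if σ_φ(y) and gσ_ψ(y′) contain subsegments of length at least ηmL at Hausdorff distance at most 2δ.

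The group G acts on the set Γ on the right by

$$g\cdot x=\varphi(x)^{-1}g\,\psi(x).$$

Call g an *intertwiner* if its orbit is finite. Equivalently, gψ(x)g⁻¹ = φ(x) for all x in some finite-index subgroup.

**Proposition 7.** *For φ, ψ ∈ Φ and a random block y, the following events are rare.*

1. *For a block y′ fixed in advance, some g matches (φ,y) with (ψ,y′).*
2. *Some g that is not an intertwiner matches (φ,y) with (ψ,y).*

*Proof.* A match forces L(φ), L(ψ) ≥ ηL, so assume this. By Lemma 5 we may also assume that y is regular for both φ and ψ.

If g matches (φ,y) with (ψ,y′), then by (R3) there is a time interval I of length at least ηm/2 on which p_s stays within O(KL) of gσ_ψ(y′).

For (1), choose an L-dense subset Z of σ_ψ(y′) with at most m + 1 points. Some subpath of y of length 2K³ then φ-shadows Z. This is rare by Lemma 6.

For (2), put q_t = ψ(y_t)o_ψ.

*Step 1: the match is nearly synchronous.* By Lemma 6 and the Markov property, we may assume the following.

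> **(N)** There is no s for which the subpath on [s, s + 2K³] φ-shadows {q₀,…,q_s} or ψ-shadows {p₀,…,p_s}.

By (R3), for each s ∈ I there is a time θ(s) with d(p_s, gq_{θ(s)}) = O(KL). By (R1),

$$c|s-s'|-CK\le|\theta(s)-\theta(s')|\le C|s-s'|+CK.$$

Suppose that s and s′ = s + K⁴ lie in I. If θ(s) < s − K⁵, then θ ≤ s throughout [s, s + 2K³]. This contradicts (N).

If θ(s) > s + K⁵, then the interval between θ(s) and θ(s′) lies after s′ and has length at least 2K³. By (R3), for t in that interval gq_t lies within O(KL) of {p_s,…,p_{s′}}. This also contradicts (N).

Hence |θ(s) − s| ≤ K⁵. So, throughout an interval of length at least ηm/3,

$$d\big(o_\varphi,(g\cdot y_s)o_\psi\big)=d(p_s,gq_s)\le2K^5L.\tag{2}$$

*Step 2: only intertwiners stay synchronized.* Say that h ∈ Γ *tracks* a path z if d(o_φ, (h·z_t)o_ψ) ≤ 2K⁵L at all times t along z. Put ℓ = K⁶.

A φ-regular path of length ℓ is tracked by at most N₁ elements. Indeed, if h and h′ both track it, then h′h⁻¹ moves both endpoints of its φ-image by at most 4K⁵L, and (R2) applies.

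Let f_v(h) be the P_v-probability that h tracks the first ℓ steps. These steps are regular with probability at least 3/4. Therefore at most 4N₁ elements h have f_v(h) ≥ 1/2.

Fix finitely many loops at v whose labels generate H_v, and let h be a non-intertwiner. Consider the set of elements h·γ, where γ is a product of at most i of these loops. This set grows strictly with i. Otherwise it would be a finite H_v-invariant set, and h would have a finite G-orbit.

So some product γ of at most 4N₁ of these loops satisfies f_v(h·γ) < 1/2. The loop γ has bounded length, and the chain begins with it with probability bounded below. Thus h tracks the first 2ℓ steps with probability at most 1 − c, with c independent of h and m. Every element in the orbit of h is a non-intertwiner, so the Markov property gives

$$P_v(h\text{ tracks the first }2\ell j\text{ steps})\le(1-c)^j.\tag{3}$$

Finally, fix a possible starting time s for the interval in (2). The element g·y_s tracks the regular subpath on [s, s + ℓ]. It is therefore one of at most N₁ elements determined at time s + ℓ. It must continue to track for another ηm/4 steps. For non-intertwiners this is rare by (3), since m/ℓ ≥ K⁴. Take the union over s. ∎

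## 5. All homomorphisms at once

Given φ, ψ ∈ Φ, we make two definitions.

* A block y is *bad* if event (2) of Proposition 7 occurs, or if σ_χ(y) is shorter than c₀mL(χ) for some χ ∈ {φ,ψ}.
* Blocks y and y′ are *related* if some element matches (χ,y) with (χ′,y′) for some χ, χ′ ∈ {φ,ψ}. This relation is symmetric.

By Lemma 4 and Proposition 7, there is ε_m → 0 such that, for all φ, ψ, v and y′,

$$P_v(y\text{ is bad})\le\varepsilon_m,\qquad P_v(y\text{ is related to }y')\le\varepsilon_m.\tag{4}$$

The *type* of (φ,ψ) consists of its set of bad blocks and its set of related pairs. **For fixed m there are only finitely many types.**

Cut a random path of length n into blocks Y₁,…,Y_N and a remainder, where N = ⌊n/m⌋. Put u_i = y_{im}. The *φ-chain* is the broken geodesic with sides φ(u_{i−1})σ_φ(Y_i), for 1 ≤ i ≤ N. We call i the *index* of that side.

A *run* is a Γ-translate of a sequence of consecutive sides of the φ-chain or the ψ-chain, traversed in either direction. With L = max(L(φ), L(ψ)), call a band *long* if its length is at least ηmL. Call it *diagonal* if it is long and joins two sides of the same index i, with Y_i not bad.

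**Proposition 8.** *Fix η and an integer ν ≥ 1, and then fix m large enough. With overwhelming probability, the following hold for all φ, ψ ∈ Φ.*

1. *Fewer than ηN of the blocks Y_i are bad.*
2. *Let P be a polygon formed by at most ν runs and at most ν extra sides, the extra sides having total length E. Give P a band system from Lemma 3. Then the part of the runs not covered by diagonal bands has length at most 30νηnL + E.*

*Proof.* Fix a type. Exposing the blocks in order and using (4), statement (1) fails with probability at most 2^N ε_m^{ηN}.

Define a *pattern* to consist of two pieces of data:

* a sequence obtained by concatenating at most ν increasing or decreasing intervals of {1,…,N};
* a non-crossing partial matching of the positions of this sequence, with at least ηN pairs, such that all matched positions carry distinct indices.

Non-crossing partial matchings are encoded by words in two brackets and a blank. So there are at most (N² + 1)^ν 3^{νN} patterns.

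Say that a pattern *occurs* if Y_i and Y_j are related for each matched pair of indices i, j. The pairs are disjoint. Applying (4) at the later index of each pair shows that a given pattern occurs with probability at most ε_m^{ηN}.

Choose m so that 3^ν ε_m^η < 1/2. Sum over all patterns and over the finitely many types. With overwhelming probability, for every pair (φ,ψ), statement (1) holds and no pattern occurs.

Assume this, and consider P. It has at most 2νN sides, and so at most 8νN bands. Choose a maximal family of long bands between sides of runs such that all the indices at their ends are distinct. Bands are unlinked and no pattern occurs, so this family has fewer than ηN members.

Let J consist of the indices at their ends, together with the indices of bad blocks. Then |J| ≤ 3ηN. By maximality, every long band between sides of runs is either diagonal or has an end with index in J.

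We now bound the part of the runs not covered by diagonal bands.

* Bands with an end whose index lies in J cover at most 2ν|J|mL ≤ 6νηnL.
* Bands that are not long cover at most 16νηnL.
* Bands with an arc on an extra side cover at most E of the runs.
* The uncovered length is at most 384δνN, which is at most νηnL for large m.

Adding these proves (2). ∎

A long band cannot join a geodesic side to itself, because ηmL > δ. We will also use the following observation.

> **(O)** Suppose two runs are both traversed by P with increasing indices, or both with decreasing indices. Then the diagonal bands joining them cover a length of at most 2mL.

Indeed, two such bands with different indices would be linked.

## 6. Proof of Theorem A

We prove (∗). Below, ν is chosen first, then η, then m, and n is large. We assume the conclusions of Proposition 8. Absorbing the incomplete last block into the remainder, write w = u_N r with |r| ≤ 2ηn.

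The *φ-period* is the φ-chain followed by one extra side, of length at most 2ηnL(φ), ending at φ(w)o_φ. The *φ-line* is the concatenation of the translates of the φ-period by all powers of φ(w).

### Proof of (1)

Take ψ = φ, and write o = o_φ and L = L(φ). By Proposition 8(1), the φ-chain has length Λ ≥ c₀nL/2.

Form a polygon from two consecutive periods and the side [φ(w)²o, o]. Proposition 8(2) with ν = 3, together with (O), gives

$$2\Lambda\le d(o,\varphi(w)^2o)+94\eta nL+2mL.$$

Also d(o,φ(w)o) ≤ Λ + 2ηnL. By (H3),

$$\|\varphi(w)\|\ge\Lambda-96\eta nL-2mL-O(\delta)\ge c_1nL,$$

where c₁ = c₀/4, provided η ≤ c₀/1000. This proves (1). Note that c₁ does not depend on η.

### Overlapping axes

**Claim.** *Fix μ ∈ (0,1). For suitable ν and η, the following holds for all φ, ψ ∈ Φ. Put L = max(L(φ), L(ψ)). Suppose that L(φ), L(ψ) ≥ μL, and that the axes of φ(w) and ψ(w) have common points x, x′ with μnL ≤ d(x,x′) ≤ nL. Then φ(w)^{−e}ψ(w)^f is an intertwiner for some integers e, f.*

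*Proof.* By (1), (H2) and (H3), each of x and x′ lies within 3ηnL of a vertex of the φ-line. The same holds for the ψ-line. Take the portion of each line between its two chosen vertices. Join corresponding ends by sides of length at most 6ηnL, to form a polygon P.

The ends of each portion are at distance at most 2nL. Each period has length at most 2nL, and both translation lengths are at least c₁μnL. So each portion meets O(1/μ) periods. Hence P has at most ν runs and at most ν extra sides, where ν depends on μ but not on η or m. Also E ≤ 6νηnL.

The runs in the φ-portion have total length at least (μ − 6η − 2νη)nL. Choose η small compared with μ/ν. By Proposition 8, diagonal bands cover at least μnL/2 of these runs. By (O), those with both arcs in the φ-portion cover at most 2ν²mL. So, for large n, some diagonal band joins the two portions.

This band joins sides of the form

$$\varphi(w^eu_{i-1})\,\sigma_\varphi(Y_i)\qquad\text{and}\qquad\psi(w^fu_{i-1})\,\sigma_\psi(Y_i).$$

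Thus the element

$$\varphi(u_{i-1})^{-1}\,\varphi(w)^{-e}\psi(w)^f\,\psi(u_{i-1})$$

matches (φ,Y_i) with (ψ,Y_i). Since Y_i is not bad, this element is an intertwiner. It lies in the orbit of φ(w)^{−e}ψ(w)^f, which proves the Claim. ∎

### Proof of (2)

Suppose φ(w) = ψ(w). By (1),

$$c_1nL(\varphi)\le\|\psi(w)\|\le2nL(\psi),$$

and the same holds with φ and ψ exchanged. The two axes coincide, so the Claim applies with μ = min(c₁/2, 1/2). It shows that a power of φ(w) is an intertwiner. This is the first assertion.

Now let Γ be torsion-free. Suppose that φ and ψ′ agree on a finite-index subgroup H, which we may take to be normal. For every x ∈ G, the element φ(x)⁻¹ψ′(x) centralizes the non-elementary group φ(H). By (H4) it is trivial, so φ = ψ′.

Finally, let z commute with φ(w). Apply what we have proved to ψ = zφ(·)z⁻¹. For some j, the element φ(w)⁻ʲz centralizes φ(G), so z = φ(w)ʲ.

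### Proof of (3)

We may assume λ < 1. A piece of length at least λ‖φ(w)‖ gives an element z ∉ ⟨φ(w)⟩ such that A_{φ(w)} and zA_{φ(w)} share a segment of length λc₁nL(φ).

Apply the Claim to ψ = zφ(·)z⁻¹, with μ = λc₁. It shows that φ(w)^{−e}zφ(w)^f centralizes a finite-index subgroup of φ(G). This element is therefore trivial, so z ∈ ⟨φ(w)⟩, a contradiction. ∎

## 7. Applications

### Proof of Theorem B

**(1)** Apply Theorem A with Γ = G and φ = id. With overwhelming probability, w is non-trivial and not a proper power, and every non-elementary endomorphism fixing w is inner.

Every other endomorphism has cyclic image. If it fixes w, that image is ⟨w⟩. It then has the form x ↦ w^{χ(x)} with χ(w) = 1, so w is visible. The converse was noted in the introduction.

**(2)** Visible elements have annular density 1/ζ(k) in F_k by [KRSS], and 1/ζ(2g) in the surface group by [ACV]. Apply (1).

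**(3)** Let α: G → ℤᵇ be the abelianization modulo torsion. An element is visible exactly when its image under α is a primitive vector. If b = 0 there are no visible elements, and we are done by (1). Assume b ≥ 1.

In any source, the differences α(γ) − α(γ′), taken over pairs of loops of equal length at a vertex v₀, span ℝᵇ. Suppose instead that a non-zero functional f kills them all. Comparing powers of loops shows that f(α(γ)) is a fixed multiple of the length of γ. By (T), the non-zero homomorphism f∘α is then bounded on one side, which is impossible.

Passing to powers, we find a length ℓ₀ such that the set 𝒯 of all loops of length ℓ₀ at v₀ has α(𝒯) contained in no affine hyperplane.

With probability 1 − o(1), the middle part of a uniform element w of the sphere has at least cn slots for 𝒯. Condition on everything except their contents. Then α(w) is a constant plus a sum of between cn and n independent copies of a bounded, fully b-dimensional lattice vector. This has two consequences.

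* By the local limit theorem, α(w) takes each value with probability O(n^{−b/2}).
* By Chebyshev's inequality, with probability at least 1/2 it lies in a cube Q determined by the conditioning. This cube has side R = O(√n) and lies within O(n) of the origin.

If b = 1, the first fact shows that visible elements are negligible. So test elements are generic.

Let b ≥ 2. The finite-index subgroup α⁻¹(2ℤᵇ) contains no visible elements. By (1), test elements have positive lower density. It remains to show the same for visible elements.

Let Π be the product of the primes up to a large constant p₀. For z ∈ ℤᵇ, let z* be the point of z + [0,Π)ᵇ congruent to (1,0,…,0) modulo Π. If z ∈ Q and z* is not primitive, then z* is divisible by a prime p with p₀ < p ≤ Cn.

For each such p, the point z* lies in a single residue class modulo pΠ. So the number of these z is at most

$$\sum_{p_0<p\le Cn}(R/p+2\Pi)^b=O(R^b/p_0)+O_{p_0}(n/\log n).$$

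Their total probability is O(1/p₀) + o(1). Taking p₀ large, α(w)* is primitive for at least one fifth of every large sphere.

For each such w, there is h of bounded length such that wh is visible. Since spheres and balls have comparable sizes, visible elements have positive lower density in balls. ∎

### Proof of Corollary C

**(1)** The first assertion is Theorem A(1) with G = F_k.

For the second, let U be a group containing a copy of every finitely generated group. The group Γ = U ∗ U acts acylindrically on its Bass–Serre tree. Every finitely generated free product of two non-trivial groups, other than ℤ/2 ∗ ℤ/2, embeds in Γ as a non-elementary subgroup. Apply Theorem A(1) to this action.

**(2)** The group G = Γ ∗ F_k is hyperbolic. A solution is a homomorphism G → Γ that restricts to the identity on Γ and kills w. It is non-elementary, so Theorem A(1) excludes it.

**(3)** By the local limit theorem of Rivin and Sharp (see [KRSS, §2]), the subgroup [F_k,F_k] occupies a proportion at least cn^{−k/2} of each large sphere of even radius n. So the conclusions of Theorem A hold for all but an exponentially small proportion of its elements of length n.

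Such a word vanishes on every tuple that generates a cyclic group. All other tuples define non-elementary homomorphisms, to which Theorem A(1) and (2) apply. ∎

## References

[ACV] Y. Antolín, L. Ciobanu, N. Viles, *On the asymptotics of visible elements and homogeneous equations in surface groups*, arXiv:1105.2463.

[BF] E. Breuillard, K. Fujiwara, *On the joint spectral radius for isometries of non-positively curved spaces and uniform growth*, Ann. Inst. Fourier 71 (2021).

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[Bo] B. Bowditch, *Tight geodesics in the curve complex*, Invent. Math. 171 (2008).

[CDP] M. Coornaert, T. Delzant, A. Papadopoulos, *Géométrie et théorie des groupes*, Lecture Notes in Math. 1441, Springer, 1990.

[CF] D. Calegari, K. Fujiwara, *Combable functions, quasimorphisms, and the central limit theorem*, Ergodic Theory Dynam. Systems 30 (2010).

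[DY] L. Ding, W. Yang, *Growth gaps and exponential genericity in acylindrically hyperbolic groups*, arXiv:2607.25578.

[GMR] R. Gilman, A. Myasnikov, V. Roman'kov, *Random equations in free groups*, Groups Complex. Cryptol. 3 (2011).

[Go] S. Gouëzel, *Exponential bounds for random walks on hyperbolic spaces without moment conditions*, Tunisian J. Math. 4 (2022).

[GTT1] I. Gekhtman, S. Taylor, G. Tiozzo, *Counting loxodromics for hyperbolic actions*, J. Topol. 11 (2018).

[GTT2] I. Gekhtman, S. Taylor, G. Tiozzo, *Central limit theorems for counting measures in coarse negative curvature*, arXiv:2004.13084.

[Iv] S. V. Ivanov, *On certain elements of free groups*, J. Algebra 204 (1998).

[Ka] I. Kapovich, *Small cancellation stability and isomorphism rigidity for generic finitely presented groups*, arXiv:2608.17238.

[KRSS] I. Kapovich, I. Rivin, P. Schupp, V. Shpilrain, *Densities in free groups and ℤᵏ, visible points and test elements*, arXiv:math/0507573.

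[Le] D. Lee, *On certain C-test words for free groups*, arXiv:math/0103108.

[Mah] J. Maher, *Random walks on the mapping class group*, Duke Math. J. 156 (2011).

[Man] J. Mangahas, *A recipe for short-word pseudo-Anosovs*, Amer. J. Math. 135 (2013).

[MT1] J. Maher, G. Tiozzo, *Random walks on weakly hyperbolic groups*, J. Reine Angew. Math. 742 (2018).

[MT2] J. Maher, G. Tiozzo, *Random walks, WPD actions, and the Cremona group*, Proc. London Math. Soc. 123 (2021).

[Ol] A. Yu. Ol'shanskii, *Periodic quotient groups of hyperbolic groups*, Mat. Sb. 182 (1991).

[Os] D. Osin, *Acylindrically hyperbolic groups*, Trans. Amer. Math. Soc. 368 (2016).

[Pa] F. Paulin, *Outer automorphisms of hyperbolic groups and small actions on ℝ-trees*, in *Arboreal Group Theory*, Springer, 1991.

[Ri] I. Rivin, *Walks on groups, counting reducible matrices, polynomials, and surface and free group automorphisms*, Duke Math. J. 142 (2008).

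[ST] I. Snopce, S. Tanushevski, *Asymptotic density of test elements in free groups and surface groups*, arXiv:1509.02435.
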